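\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\idh}{\mathrm{idh}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\SH}{\mathrm{S}\mathscr{H}}
\newcommand{\uSH}{\underline{\SH}}
\newcommand{\Sm}{\mathscr{S}\mathrm{m}}
\newcommand{\Sch}{\mathscr{S}\mathrm{ch}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\DDD}{\mathscr{D}}
\newcommand{\PrLo}{\mathscr{P}\mathrm{r}^{\mathrm{L},\otimes}}
\newcommand{\barA}[1][1]{\overline{\A}{}^{#1}}
\newcommand{\barP}{\overline{\P}{}^{1}}
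\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title[Perfect motivic spectra]{Perfect motivic spectra and the Frobenius of the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dahlhausen--Hekking--Wolters that, over any qcqs $\Fp$-scheme, perfect motivic spectra and idh-local motivic spectra both agree with $\SH[1/p]$. We show that passing to the perfect theory amounts to inverting relative Frobenius morphisms. That these become invertible together with $p$ follows from an orthogonality argument on the affine line, without transfers. The Elmanto--Khan theorem in characteristic $p$, an input to the original proof, comes out as a corollary.
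\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $S_0$ be an $\Fp$-scheme and $S$ its perfection. Dahlhausen--Hekking--Wolters \cite{DHW} carry out Morel--Voevodsky's construction on the site $\Sm_S^\pf$ of perfectly smooth $S$-schemes, using the perfections $\barA$ and $\barP$ of the affine and the projective line. The $\barA$-invariant Nisnevich sheaves form the category $\H^\pf(S)$ of \textbf{perfect motivic spaces}, and the category of \textbf{perfect motivic spectra} is
\[ \SH^\pf(S) \coloneqq \H^\pf_\bullet(S)[(\barP,\infty)^{-1}]. \]
Perfection of schemes induces a functor $\Phi\colon \SH(S_0)\to\SH^\pf(S)$. They also define a variant $\SH_\idh(S_0)$ of $\SH(S_0)$, in which descent is forced along proper covers that split over perfect fields (Definitions~\ref{Def:idh} and~\ref{Def:SHidh}). We give a new proof of their two main theorems, for arbitrary quasi-compact and quasi-separated $S_0$.

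\begin{introthm}[Corollary~\ref{Cor:coefficient}]\label{Thm:A}
Smooth base change, the smooth projection formula, gluing, homotopy invariance, and Thom stability hold for $S_0\mapsto\SH^\pf(S)$.
\end{introthm}

\begin{introthm}[Theorem~\ref{Thm:all}]\label{Thm:B}
There are equivalences
\[ \SH(S_0)[1/p]\xrightarrow{\sim}\SH_\idh(S_0)\xrightarrow{\sim}\SH^\pf(S) \]
of categories under $\SH(S_0)$, natural in $S_0$. Their composite is induced by $\Phi$.
\end{introthm}

As observed in \cite[\S 6]{DHW}, Theorem~\ref{Thm:B} implies Theorem~\ref{Thm:A}. The proof of Theorem~\ref{Thm:B} given there exhibits perfection as a localization of the category of finitely presented schemes, develops a cdh-topology for perfect schemes, and compares the resulting big topoi and their stabilizations. It then imports three theorems: cdh-descent for $\SH$, Morel's computation of the endomorphisms of the sphere, and Elmanto--Khan's invariance of $\SH[1/p]$ under universal homeomorphisms \cite[Cor.~2.1.5]{EK}. The last one is proved by reducing to fields and using trace maps, which are computed with framed correspondences. Over fields, Garkusha has recently reproved invariance under perfection by means of explicit framed transfers \cite{Garkusha}.

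We use none of these results. Instead we compare universal properties, and this takes two observations. First, the presheaf $X\mapsto\Hom_S(X^\pf,Y^\pf)$ on smooth $S_0$-schemes is the colimit of the relative Frobenius morphisms
\[ Y\to Y^{(1)}\to Y^{(2)}\to\cdots. \]
It follows formally that $\Phi$ is the universal functor which inverts these morphisms, whether or not $S_0$ is perfect.

Second, to see that they are invertible in $\SH(S_0)[1/p]$, it is enough to show that
\[ K\coloneqq\fib(\pi^*E\to F_*\pi^*E) \]
vanishes for $E\in\SH(S_0)[1/p]$. Here $\pi\colon\A^1\to S_0$ is the projection and $F(t)=t^p$. Now $F^*K=0$ because $F$ is finite and radicial, and $\pi_\sharp K=0$ because Frobenius acts on $(\P^1,\infty)$ as $p$ times a unit. So $K$ is left orthogonal to both terms of the map whose fibre it is, and therefore $K=0$.

Since $\SH^\pf(S)$ only depends on $S$, the Elmanto--Khan theorem for $\Fp$-schemes follows at once. A stratification argument then gives idh-descent. The motivic results which we quote hold over every base and do not involve Frobenius; they are listed under \emph{Conventions}.

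Several steps have precedents. The vanishing of $F^*K$ is the argument of \cite[Prop.~2.1.9]{CD} and \cite[Prop.~2.2.1]{EK}. The idea that inverting Frobenius inverts $p$ is credited to Bachmann in \cite{DHW}. We compute the degree of Frobenius by deforming $t^p$ to $t^p-t$, as Garkusha does for framed correspondences \cite[Lem.~1.2]{Garkusha}, and by adding up local degrees, cf.\ \cite[Prop.~14]{KW}. Localization at relative Frobenius morphisms was studied for rational \'etale motives by Vezzani \cite{Vezzani}. For perfect $S_0$, the full faithfulness in Proposition~\ref{Prop:unstable} is obtained in \cite[\S 5.2]{DHW} through the big sites. Lemma~\ref{Lem:restriction} is modelled on \cite[Lem.~1]{KhanCdh}, and deducing descent from gluing and proper base change goes back to Cisinski \cite[Prop.~3.7]{Cisinski}. What we believe to be new is the orthogonality argument, and the direct comparison over an imperfect base which makes topological invariance a consequence of the theorem.

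\subsection*{Leitfaden}
Sections~\ref{Sec:perf} and~\ref{Sec:idh} contain four elementary lemmas about schemes. Section~\ref{Sec:category} establishes the universal property of $\Phi$. The orthogonality argument is in Section~\ref{Sec:Frobenius} (Proposition~\ref{Prop:key}). In Section~\ref{Sec:comparison} we deduce both theorems.

\section*{Conventions}

\subsection*{Assumptions}
We fix a prime $p$. All schemes are quasi-compact and quasi-separated $\Fp$-schemes. Throughout, $S_0$ is such a scheme and $S$ is its perfection. Sheaves are not assumed to be hypercomplete.

\subsection*{Notation}
The categories of smooth and of finitely presented $S_0$-schemes are $\Sm_{S_0}\subset\Sch^\fp_{S_0}$. We identify a scheme with the presheaf or motivic space it represents. We write $\Hom$ for mapping spaces, $\map$ for mapping spectra, and $\underline{\Hom}$ for inner homs. The symbol $\T$ stands for $(\P^1,\infty)$ and for its suspension spectrum. The pullback of a motivic spectrum $E$ to a scheme $X$ is $E_X$.

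We regard $\SH(X)[1/p]$ as the full subcategory of $\SH(X)$ on the objects on which $p$ acts invertibly. These subcategories are preserved by all additive functors.

\subsection*{Universal properties}
Let $\PrLo$ be the $\infty$-category of presentably symmetric monoidal $\infty$-categories. We say that a morphism $\CCC\to\CCC'$ in $\PrLo$ \emph{imposes} a condition if, for every $\DDD$, the map $\Hom(\CCC',\DDD)\to\Hom(\CCC,\DDD)$ is the inclusion of the components which satisfy that condition. This determines $\CCC'$ under $\CCC$.

Passing to pointed objects imposes that $\DDD$ is pointed \cite[Prop.~4.8.2.11]{HA}, and $\CCC\to\CCC[X^{-1}]$ imposes that $X$ becomes $\otimes$-invertible \cite[Prop.~2.9]{Robalo}. A morphism whose underlying functor is the Bousfield localization at a set of maps imposes that these maps become invertible \cite[Prop.~5.5.4.20]{HTT}, \cite[Prop.~4.1.7.4]{HA}. In particular, $\SH(X)\to\SH(X)[1/p]$ imposes that $p$ is invertible in $\DDD$.

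\subsection*{Recollections on $\SH$}
A \emph{coefficient system} is a contravariant functor from schemes to stable objects of $\PrLo$ with the following properties.
\begin{itemize}
\item For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula.
\item For a closed immersion $i$ with quasi-compact open complement $j$, the functor $i_*$ is fully faithful with essential image the kernel of $j^*$ (gluing).
\item For a vector bundle $v$ with zero section $s$, the functor $v^*$ is fully faithful (homotopy invariance) and $v_\sharp s_*$ is an equivalence (Thom stability).
\end{itemize}
Morphisms of coefficient systems are natural transformations which commute with the functors $f_\sharp$.

We use four facts about $\SH$. The first three are due to Morel--Voevodsky and Ayoub \cite{MV,Ayoub}; see \cite{CD} and \cite[App.~C]{Hoyois} for the present generality.
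\begin{enumerate}
\item[(R1)] $\SH$ is a coefficient system. In particular, direct images commute with smooth pullback, and there are fibre sequences
\[ j_\sharp j^*\to\id\to i_*i^*,\qquad i_*i^!\to\id\to j_*j^*. \]
For a surjective closed immersion $i$, the functor $i^*$ is an equivalence.
\item[(R2)] Direct images along proper morphisms commute with arbitrary pullback.
\item[(R3)] Let $\pi\colon\A^1\to S_0$ and $q\colon\P^1\to S_0$ be the projections and $j\colon\A^1\to\P^1$ the inclusion. Then $\pi_\sharp\simeq\T\otimes q_*j_\sharp$. This is purity for $\pi$, whose tangent bundle is trivial and for which $\pi_!=q_*j_\sharp$.
\item[(R4)] Let $\uSH(S_0)$ be defined like $\SH(S_0)$, with $\Sch^\fp_{S_0}$ in place of $\Sm_{S_0}$. The morphism $\iota_!\colon\SH(S_0)\to\uSH(S_0)$ in $\PrLo$ induced by the inclusion of sites is fully faithful and commutes with pullback. The $n$-th space of the $\T$-spectrum $\iota_!E$ is the presheaf
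\[ X\mapsto\Hom_{\SH(X)}\bigl(\one,(\T^{\otimes n}\otimes E)_X\bigr). \]
These are formal properties of Kan extensions \cite[Prop.~4, \S 1.7, Prop.~5]{KhanCdh}.
\end{enumerate}

\section{Perfect schemes}\label{Sec:perf}

The perfection $X^\pf$ is the limit of the tower of absolute Frobenius morphisms $\Frob_X$. Perfection preserves fibre products, keeps the underlying space, and replaces residue fields by their perfect closures. Every map from a perfect scheme to $X$ factors uniquely through $X^\pf$. The functor $V\mapsto V^\pf$ is an equivalence from \'etale $X$-schemes to \'etale $X^\pf$-schemes \cite[Thm.~3.7]{BS}. It preserves and reflects Nisnevich covers, since a separable extension of a field embeds into the perfect closure only if it is trivial.

For $Y\in\Sm_{S_0}$, let $Y^{(n)}\in\Sm_{S_0}$ be the base change of $Y$ along $\Frob_{S_0}^n$, and let
\[ F_Y\colon Y\to Y^{(1)} \]
be the relative Frobenius. It is finite, radicial and surjective, and its perfection is an isomorphism. For an \'etale map $V\to Y$, the morphism $F_V$ is the base change of $F_Y$ along $V^{(1)}\to Y^{(1)}$ \cite[Tag~0EBS]{Stacks}. If $Y$ is $\A^n$ or $\P^1$, then $Y^{(1)}=Y$ and $F_Y$ raises the coordinates to the $p$-th power.

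\begin{Def}[{\cite[\S 4.1]{DHW}}]
The category $\Sm_S^\pf$ of \emph{perfectly smooth} $S$-schemes consists of those perfections of finitely presented $S$-schemes which Zariski-locally admit an \'etale map to some $\barA[n]_S\coloneqq(\A^n_{S_0})^\pf$. We write $u\colon\Sm_{S_0}\to\Sm_S^\pf$ for the perfection functor.
\end{Def}

\begin{Lem}\label{Lem:charts}
Every object of $\Sm_S^\pf$ has a finite open cover whose members, together with their intersections, lie in the essential image of $u$.
\end{Lem}

\begin{proof}
Take a finite cover by quasi-compact opens, each \'etale over some $\barA[n]_S$. The intersections have the same property. By the equivalence of \'etale sites, any such scheme is the perfection of an \'etale $\A^n_{S_0}$-scheme.
\end{proof}

\begin{Lem}\label{Lem:telescope}
For $X,Y\in\Sm_{S_0}$ there is a bijection
\[ \colim_n\Hom_{S_0}(X,Y^{(n)})\xrightarrow{\sim}\Hom_S(X^\pf,Y^\pf), \]
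natural in $X$ and given by perfection on the term $n=0$. The transition maps are induced by the $F_{Y^{(n)}}$.
\end{Lem}

\begin{proof}
Let $f$ be the structure map of $X$. Let $X_n$ be the scheme $X$ with structure map $f\circ\Frob_X^n=\Frob_{S_0}^n\circ f$, so that $X^\pf=\lim_nX_n$ over $S_0$. Since $Y$ is finitely presented, \cite[Tag~01ZC]{Stacks} gives
\[ \Hom_S(X^\pf,Y^\pf)=\Hom_{S_0}(X^\pf,Y)=\colim_n\Hom_{S_0}(X_n,Y). \]
By definition of $Y^{(n)}$, the $n$-th term is $\Hom_{S_0}(X,Y^{(n)})$. The transition map sends $g\colon X_n\to Y$ to $g\circ\Frob_X=\Frob_Y\circ g$, which corresponds to composition with $F_{Y^{(n)}}$.
\end{proof}

\section{The idh-topology}\label{Sec:idh}

\begin{Def}[{\cite[\S 3]{DHW}}]\label{Def:idh}
A family $\{Y_i\to X\}$ is \emph{inseparably decomposed} if every point of $X$ has a preimage in some $Y_i$ with purely inseparable residue field extension. Such families of proper maps, together with the Nisnevich covers, generate the \emph{idh-topology} on $\Sch^\fp_{S_0}$.
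\end{Def}

Equivalently, a family is inseparably decomposed if every point of $X$ with values in a perfect field lifts to some $Y_i$. Both kinds of generating families are thus stable under base change. Hence a Nisnevich sheaf is an idh-sheaf as soon as it has descent for the sieves generated by inseparably decomposed families of proper maps \cite[Cor.~C.2]{Hoyois}.

\begin{Lem}\label{Lem:idh-Frobenius}
For $Y\in\Sm_{S_0}$, the idh-sheafification of $F_Y$ is invertible.
\end{Lem}

\begin{proof}
Both $F_Y$ and its diagonal are finite radicial surjections in $\Sch^\fp_{S_0}$, so they sheafify to effective epimorphisms. Sheafification is left exact, and a monic effective epimorphism is invertible. Apply this first to the diagonal and then to $F_Y$.
\end{proof}

Given quasi-compact opens $U_1,\dots,U_m\subset X$, call a nonempty subscheme of $X$ a \emph{stratum} if its underlying set is $\bigcap_kU_k'$, where each $U'_k$ is $U_k$ or $X\setminus U_k$.

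\begin{Lem}\label{Lem:strata}
Let $\{Y_i\to X\}$ be an inseparably decomposed family in $\Sch^\fp_{S_0}$. There are quasi-compact opens $U_1,\dots,U_m\subset X$ such that, for every stratum $Z$, the map $Z^\pf\to X$ factors through some $Y_i$.
\end{Lem}

\begin{proof}
Let $x\in X$ correspond to a prime $\mathfrak p$ in an affine open $\Spec A$. Then $\Spec\kappa(x)^\pf$ is the cofiltered limit of the schemes $W^\pf$, where $W=\Spec (A/I)[1/a]$ with $I\subset\mathfrak p$ finitely generated and $a\notin\mathfrak p$. The map $\Spec\kappa(x)^\pf\to X$ lifts to some $Y_i$. As $Y_i\to X$ is finitely presented, one of the maps $W^\pf\to X$ lifts as well.

Each $W$ is constructible, and $X$ is quasi-compact in the constructible topology. So finitely many such $W$ cover $X$. Write each of them as a difference of two quasi-compact opens, and let $U_1,\dots,U_m$ be all the opens that occur. A stratum $Z$ is set-theoretically contained in one of these $W$. Since $Z^\pf$ is perfect, and in particular reduced, $Z^\pf\to X$ factors through $W^\pf$.
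\end{proof}

\section{The perfect motivic homotopy category}\label{Sec:category}

\subsection{The unstable category}
The category $\H^\pf(S)$ is the localization of the presheaf category $\PPP(\Sm_S^\pf)$ at the Nisnevich covering sieves and the projections $Y\times\barA\to Y$. We write $\L$ both for this localization and for $\PPP(\Sm_{S_0})\to\H(S_0)$, and we call the maps inverted by $\L$ \emph{motivic equivalences}. Let $u^*$ be restriction of presheaves along $u$, with left adjoint $u_!$.

\begin{Lem}\label{Lem:restriction}
The functor $u^*$ sends $\H^\pf(S)$ into $\H(S_0)$ and preserves motivic equivalences.
\end{Lem}

\begin{proof}
The first claim holds because $u$ preserves Nisnevich covers and their \v Cech nerves, and $u(X\times\A^1)=u(X)\times\barA$. Since $u^*$ preserves colimits, the second claim can be checked on the two kinds of generating maps.

Let $R\to Y$ be a Nisnevich covering sieve in $\Sm_S^\pf$. The pullback of $u^*R\to u^*Y$ along a map $X\to u^*Y$, with $X\in\Sm_{S_0}$, is the sieve of those $V\to X$ for which $V^\pf\to X^\pf\to Y$ lies in $R$. It is covering, because every Nisnevich cover of $X^\pf$ is the perfection of one of $X$. By universality of colimits, $u^*R\to u^*Y$ is a motivic equivalence.

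The presheaf $u^*\barA$ sends $X$ to the $\mathcal O(X)$-module $\mathcal O(X^\pf)$. Scalar multiplication $\A^1\times u^*\barA\to u^*\barA$ is a homotopy between zero and the identity. Hence $u^*Y\times u^*\barA\to u^*Y$ is an $\A^1$-homotopy equivalence.
\end{proof}

We obtain an adjunction
\[ (\varphi\dashv\psi)\colon\H(S_0)\rightleftarrows\H^\pf(S), \]
where $\varphi=\L u_!$ and $\psi$ is the restriction of $u^*$. The functor $\varphi$ is symmetric monoidal, since $u$ preserves finite products. By Lemma~\ref{Lem:restriction} we have $\psi\L\simeq\L u^*$, so $\psi$ preserves colimits.

\begin{Prop}\label{Prop:unstable}
The functor $\psi$ is fully faithful, and $\varphi$ is the Bousfield localization of $\H(S_0)$ at the maps $F_Y$ for $Y\in\Sm_{S_0}$.
\end{Prop}

\begin{proof}
Let $\mathscr W$ be the strongly saturated class generated by the $F_Y$. It is inverted by $\varphi$, since each $F_Y^\pf$ is an isomorphism. By Lemma~\ref{Lem:telescope}, the unit of the adjunction at $Y\in\Sm_{S_0}$ is the canonical map
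\[ Y\to\psi\varphi(Y)\simeq\L u^*(Y^\pf)\simeq\colim_nY^{(n)}, \]
which lies in $\mathscr W$. As $\psi\varphi$ preserves colimits, the unit $P\to\psi\varphi P$ lies in $\mathscr W$ for every $P\in\H(S_0)$.

By a triangle identity, the counit $\varphi\psi\to\id$ is therefore invertible on the image of $\varphi$. This image generates $\H^\pf(S)$ under colimits, by Lemma~\ref{Lem:charts} and Zariski descent. So the counit is invertible. Finally, all units lie in $\mathscr W$, so by two-out-of-three every map inverted by $\varphi$ lies in $\mathscr W$.
\end{proof}

\subsection{The stable category}
Passing to pointed objects and inverting $\T$ and its image $(\barP,\infty)$ turns $\varphi$ into the morphism
\[ \Phi\colon\SH(S_0)\to\SH^\pf(S) \]
in $\PrLo$. It is natural in $S_0$, because $u$ commutes with base change and each later step is functorial, cf.\ \cite[\S 9.1]{RobaloThesis}.

\begin{Cor}\label{Cor:universal}
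The morphism $\Phi$ imposes that $\Sigma^\infty_+F_Y$ becomes invertible for all $Y\in\Sm_{S_0}$.
\end{Cor}

\begin{proof}
The morphism $\H(S_0)\to\SH(S_0)$ imposes that the target is pointed and that $\T$ becomes $\otimes$-invertible. By Proposition~\ref{Prop:unstable}, the morphism $\H(S_0)\to\SH^\pf(S)$ imposes the same two conditions and the invertibility of all $F_Y$.
\end{proof}

\section{The relative Frobenius}\label{Sec:Frobenius}

\subsection{The projective line}

\begin{Lem}\label{Lem:degree}
The endomorphism of $\T\in\SH(S_0)$ induced by $F_{\P^1}$ is $p$ times an automorphism. Consequently, if a morphism $\SH(S_0)\to\DDD$ in $\PrLo$ inverts $\Sigma^\infty_+F_{\P^1}$, then $p$ is invertible in $\DDD$.
\end{Lem}

\begin{proof}
The second claim follows from the first, as $\T$ is $\otimes$-invertible. For the first we may assume $S_0=\Spec\Fp$. The monic polynomials $t^p-st$, for $s\in\A^1$, form a pointed homotopy from $F_{\P^1}$ to $g(t)=t^p-t$. The map $g$ is \'etale on $\A^1$, and $g^{-1}(0)$ is the set $\Fp$ of rational points of $\A^1$.

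For $a\in\Fp$ put $U_a\coloneqq\A^1\setminus(\Fp\setminus\{a\})$ and $Q_a\coloneqq U_a/(U_a\setminus\{a\})$. The collapse map
\[ c_a\colon\T\to\P^1/(\P^1\setminus\{a\})\simeq Q_a \]
is invertible, since $\P^1\setminus\{a\}\cong\A^1$. Using excision for the middle equivalence, we factor $g$ in $\SH(\Fp)$ as
\[ \T\to\P^1/(\P^1\setminus\Fp)\simeq\bigoplus_{a\in\Fp}Q_a\xrightarrow{(g_a)}\P^1/(\P^1\setminus\{0\})\simeq\T. \]
Thus $g=\sum_ag_ac_a$, where $g_a$ is induced by $g|_{U_a}$. Each $g_a$ is invertible by Nisnevich excision.

The translation $\tau(t)=t+a$ maps $Q_0$ to $Q_a$ and satisfies $c_a\tau=\tau c_0$ and $g_a\tau=g_0$. On $\T$ it is homotopic to the identity via $t+sa$. Hence $g_ac_a=g_0c_0$ for all $a$, and $g=p\cdot g_0c_0$.
\end{proof}

\subsection{Smooth schemes}

\begin{Prop}\label{Prop:key}
For every $Y\in\Sm_{S_0}$, the map $\Sigma^\infty_+F_Y$ becomes invertible in $\SH(S_0)[1/p]$.
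\end{Prop}

\begin{proof}
Fix $E\in\SH(S_0)[1/p]$ and put
\[ K_Y\coloneqq\fib\bigl(E_{Y^{(1)}}\to F_{Y*}E_Y\bigr)\in\SH(Y^{(1)}). \]
Then $\map(\one,K_Y)$ is the fibre of $\map(\Sigma^\infty_+Y^{(1)},E)\to\map(\Sigma^\infty_+Y,E)$. So it suffices to show that $K_Y=0$. We use the notation of (R3), and write $F$ for both $F_{\P^1}$ and $F_{\A^1}$.

\smallskip\noindent\emph{Step 1: $F^*K_{\P^1}=0$ and $q_*K_{\P^1}=0$.}
Let $\pr\colon\P^1\times_{F,\P^1,F}\P^1\to\P^1$ be one of the projections. By (R2), the object $F^*K_{\P^1}$ is the fibre of the unit $E_{\P^1}\to\pr_*\pr^*E_{\P^1}$. The diagonal is a section of $\pr$, and it is a surjective closed immersion because $F$ is radicial. So $\pr^*$ is an equivalence by (R1), and the unit is invertible.

The object $q_*K_{\P^1}$ is the fibre of the endomorphism induced by $F$ on
\[ q_*q^*E\simeq\underline{\Hom}(\Sigma^\infty_+\P^1,E)\simeq E\oplus\underline{\Hom}(\T,E). \]
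This endomorphism is the identity on the first summand. On the second it is $p$ times an automorphism, by Lemma~\ref{Lem:degree}. So it is invertible.

\smallskip\noindent\emph{Step 2: $K\coloneqq K_{\A^1}$ vanishes.}
We have $K\simeq j^*K_{\P^1}$, so $F^*K=0$. The section $\infty$ factors through $F$, so $\infty^*K_{\P^1}=0$, and gluing gives $K_{\P^1}\simeq j_\sharp K$. Now (R3) yields
\[ \pi_\sharp K\simeq\T\otimes q_*K_{\P^1}=0. \]
Therefore both
\[ \map(K,\pi^*E)\simeq\map(\pi_\sharp K,E)\quad\text{and}\quad\map(K,F_*\pi^*E)\simeq\map(F^*K,\pi^*E) \]
vanish. As $K$ is the fibre of $\pi^*E\to F_*\pi^*E$, we get $\map(K,K)=0$. Hence $K=0$.

\smallskip\noindent\emph{Step 3: the general case.}
The formation of $K_Y$ commutes with restriction to opens, so we may assume that $Y$ is \'etale over $\A^n$. Then $F_Y$ is an \'etale base change of $F_{\A^n}$. Raising one coordinate at a time to the $p$-th power, we write $F_Y$ as a composite of $n$ maps $g\colon Y'\to Y''$, each of which is the base change of $F_{\A^1}$ along a smooth map $Y''\to\A^1$. By Step~2 and smooth base change, every unit $E_{Y''}\to g_*E_{Y'}$ is invertible. Hence so is $E_{Y^{(1)}}\to F_{Y*}E_Y$.
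\end{proof}

\section{Comparison results}\label{Sec:comparison}

\subsection{Perfect motivic spectra}

\begin{Thm}\label{Thm:perfect}
The functor $\Phi$ induces a symmetric monoidal equivalence
\[ \SH(S_0)[1/p]\xrightarrow{\sim}\SH^\pf(S), \]
natural in $S_0$.
\end{Thm}

\begin{proof}
By Lemma~\ref{Lem:degree} and Proposition~\ref{Prop:key}, a morphism $\SH(S_0)\to\DDD$ in $\PrLo$ inverts all the maps $\Sigma^\infty_+F_Y$ if and only if $p$ is invertible in $\DDD$. By Corollary~\ref{Cor:universal}, the two categories thus have the same universal property under $\SH(S_0)$. The equivalence is natural because $\Phi$ is natural and inverting $p$ is functorial.
\end{proof}

\begin{Cor}[Elmanto--Khan]\label{Cor:EK}
If $f\colon Z'\to Z$ is a universal homeomorphism, for instance $Z^\pf\to Z$, then $f^*\colon\SH(Z)[1/p]\to\SH(Z')[1/p]$ is an equivalence.
\end{Cor}

\begin{proof}
Theorem~\ref{Thm:perfect} identifies $f^*$ with pullback along $f^\pf$, and $f^\pf$ is an isomorphism \cite[Lem.~3.8]{BS}.
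\end{proof}

\begin{Cor}\label{Cor:coefficient}
The functor $S_0\mapsto\SH^\pf(S)$ is a coefficient system which inverts universal homeomorphisms. Every morphism from $\SH$ to a coefficient system with this property factors through $\Phi$, uniquely up to contractible choice.
\end{Cor}

\begin{proof}
By Theorem~\ref{Thm:perfect} we may replace $\SH^\pf$ by $\SH[1/p]$. The functors $f^*$, $f_*$, $f_\sharp$ and $\otimes$, as well as the inverses of the Thom twists, are additive. So they restrict to the full subcategories $\SH(X)[1/p]$, and each axiom is inherited from $\SH$. Universal homeomorphisms are inverted by Corollary~\ref{Cor:EK}.

Let $\alpha\colon\SH\to\CCC$ be a morphism of coefficient systems. For $G\in\CCC(S_0)$ we have $\Hom(\alpha\Sigma^\infty_+Y,G)\simeq\Hom_{\CCC(Y)}(\one,G_Y)$, naturally in $Y\in\Sm_{S_0}$. If $\CCC$ inverts universal homeomorphisms, it follows that $\alpha$ inverts $\Sigma^\infty_+F_{\P^1}$. Then $p$ is invertible in every $\CCC(S_0)$ by Lemma~\ref{Lem:degree}, so $\alpha$ factors uniquely through $\SH\to\SH[1/p]$. This localization is essentially surjective and commutes with the $f_\sharp$, so the factorization commutes with them as well.
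\end{proof}

Thus the initiality of $\SH$ among coefficient systems (see \cite{DG} and \cite[Rem.~2.14]{KhanSix}) translates into the initiality of $\SH^\pf$ among those which invert universal homeomorphisms, as stated in \cite[\S 5.5]{DHW}.

\subsection{Idh-local motivic spectra}
Let $\uSH_\idh(S_0)\subset\uSH(S_0)$ consist of the $\T$-spectra all of whose spaces are idh-sheaves, and let $\L_\idh$ be the localization onto it. Covering sieves are stable under base change, and in particular under products with schemes. Hence
\[ \lambda\coloneqq\L_\idh\,\iota_!\colon\SH(S_0)\to\uSH_\idh(S_0) \]
is a morphism in $\PrLo$, natural in $S_0$.

\begin{Def}[{\cite[\S 6]{DHW}}]\label{Def:SHidh}
The category $\SH_\idh(S_0)$ is the full subcategory of $\uSH_\idh(S_0)$ on the essential image of $\lambda$.
\end{Def}

\begin{Prop}\label{Prop:descent}
If $E\in\SH(S_0)[1/p]$, then $\iota_!E$ lies in $\uSH_\idh(S_0)$.
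\end{Prop}

\begin{proof}
Let $R$ be the sieve on $X\in\Sch^\fp_{S_0}$ generated by an inseparably decomposed family of proper maps $f_i\colon Y_i\to X$. Write $\Gamma(V,G)\coloneqq\map(\one,G_V)$, and call $G\in\SH(X)$ \emph{good} if
\[ \Gamma(X,G)\to\lim_{V\in R}\Gamma(V,G) \]
is invertible. By (R4) and the remark after Definition~\ref{Def:idh}, it suffices to show that every $G\in\SH(X)[1/p]$ is good.

Every object of the form $f_{i*}G'$ is good. Indeed, (R2) gives $\Gamma(V,f_{i*}G')\simeq\Gamma(V\times_XY_i,G')$, naturally in $V$. So the condition is descent for $\Gamma(-,G')$ along the pullback of $R$ to $Y_i$, and this pullback is the maximal sieve.

Now let $G\in\SH(X)[1/p]$, and choose $U_1,\dots,U_m$ as in Lemma~\ref{Lem:strata}. Apply the second fibre sequence of (R1) to these opens, one after the other. This writes $G$ as a finite iterated extension of objects $h_*G''$, where $h\colon Z\to X$ is the inclusion of a stratum and $G''\in\SH(Z)[1/p]$. Let $\rho\colon Z^\pf\to Z$ be the projection. By Corollary~\ref{Cor:EK} we have $h_*G''\simeq(h\rho)_*\rho^*G''$. Since $h\rho$ factors through some $f_i$, this object is good. Good objects are closed under extensions, so $G$ is good.
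\end{proof}

\begin{Thm}\label{Thm:all}
The functors $\lambda$ and $\Phi$ induce equivalences
\[ \SH(S_0)[1/p]\xrightarrow{\sim}\SH_\idh(S_0)\xrightarrow{\sim}\SH^\pf(S), \]
natural in $S_0$. In particular, inverting $p$ changes neither $\SH_\idh(S_0)$ nor $\SH^\pf(S)$.
\end{Thm}

\begin{proof}
By Lemma~\ref{Lem:idh-Frobenius}, the functor $\lambda$ inverts $\Sigma^\infty_+F_{\P^1}$. By Lemma~\ref{Lem:degree} it therefore factors through the localization $\SH(S_0)\to\SH(S_0)[1/p]$. The induced functor $\SH(S_0)[1/p]\to\SH_\idh(S_0)$ is essentially surjective by definition. By Proposition~\ref{Prop:descent} it is the restriction of $\iota_!$, so it is fully faithful by (R4). This is the first equivalence. Theorem~\ref{Thm:perfect} now shows that $\Phi$ factors through an equivalence $\SH_\idh(S_0)\to\SH^\pf(S)$. Both are natural because $\lambda$ and $\Phi$ are.
\end{proof}

\end{document}
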